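\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Highest weights in the LLV decomposition]{The highest weights in the LLV decomposition\\[0.2em]\small (Hilbert schemes and generalized Kummer varieties in every dimension)}
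\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Kim, Laza and Robles computed the character of the cohomology of hyper-K\"ahler manifolds of $\Kn$ and $\Kum_n$ type under the Looijenga--Lunts--Verbitsky (LLV) algebra, and listed the irreducible components for $n\le7$ and $n\le5$ respectively. Here we treat arbitrary $n$.

For $\Kn$ we determine exactly which irreducible modules $V_\mu$ occur: they are given by the partitions with $\mu_0+2\mu_1+\dots+12\mu_{11}\le n$, outside an explicit list of exceptions. The proof realizes the cohomology modules for all $n$ as the graded pieces of one integral domain, built from arcs on a quadric cone. For $\Kum_n$ we show that the highest weights are bounded by four linear inequalities, that every weight on the resulting boundary occurs, and we compute its multiplicity. We also determine all components that meet the cohomology of degree at most $n$. For the two series, this gives the optimal form of the Green--Kim--Laza--Robles inequality on LLV weights.
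\end{abstract}
\maketitle

\section{Introduction}

The cohomology of a compact hyper-K\"ahler manifold $X$ of dimension $2n$ has far more symmetry than that of a general K\"ahler manifold. By Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ver}, it is a module over the \emph{LLV algebra} $\fg\cong\so(b_2(X)+2)$. The resulting \emph{LLV decomposition}
\[ H^*(X)=\bigoplus\nolimits_\mu V_\mu^{\oplus m_\mu(X)} \]
is a deformation invariant, and it expresses the Hodge structure of $H^*(X)$ in terms of that of $H^2(X)$. The basic problem is to say which $\mu$ occur.

\begin{notation}
We work over $\CC$ and use the conventions of \cite{GKLR}. Thus $V$ is the standard module, with nonzero weights $\pm\varepsilon_0,\dots,\pm\varepsilon_r$, and $V_\mu$ is the irreducible module of highest weight $\mu=(\mu_0,\dots,\mu_r)=\sum\mu_i\varepsilon_i$. Characters are written in the variables $x_i=e^{\varepsilon_i}$. For a dominant weight or a partition $\mu$ we put
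\[ d(\mu)=\sum\nolimits_{i\ge0}(i+1)|\mu_i| . \]
For a partition, $\ell(\mu)$ is the number of rows and $h(u)$ is the hook length of a box $u$. A nonzero partition is a \emph{rectangle} if its nonzero rows have equal length.
\end{notation}

The main theorem of Green--Kim--Laza--Robles \cite{GKLR} solves this problem for the two O'Grady types. For the two infinite series it gives generating series for the characters, recalled in \eqref{eq:F} and \eqref{eq:kum} below. These rest on G\"ottsche--Soergel \cite{GS}; see also Zhang \cite{Zh}. The irreducible components are extracted in \cite{GKLR} only for small $n$. For general $n$, it is shown there that the known types satisfy
\begin{equation}\label{eq:conj}
\mu_0+\dots+\mu_{r-1}+|\mu_r|\le n ,
\end{equation}
and \eqref{eq:conj} is conjectured for all hyper-K\"ahler manifolds. The purpose of this paper is to pass from the characters to the components for arbitrary $n$.

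\subsection{The $\Kn$ case}
Here $\fg=\so(25)$, and we write $m_\mu(n)=m_\mu(\Kn)$ for $n\ge2$. In this case the answer is complete.

\begin{theorem}\label{thm:k3}
Let $X$ be of $\Kn$ type, $n\ge2$. Then $V_\mu$ occurs in $H^*(X)$ if and only if $\mu$ is a partition with
\[ d(\mu)=\mu_0+2\mu_1+\dots+12\mu_{11}\le n \]
and $(\mu,n)$ is not one of the following:
\begin{enumerate}
\item $\mu$ is a rectangle and $n=d(\mu)+1$;
\item $\mu=(0)$ and $n\in\{2,3,5,7,9\}$;
\item $\mu=(1)$ and $n\in\{3,4\}$; \ $\mu=(2)$ and $n=5$; \ $\mu=(1,1)$ and $n=6$.
\end{enumerate}
\end{theorem}

When $n-d(\mu)$ is small, $m_\mu(n)$ is given by a hook length formula (Proposition \ref{prop:hook}). In general the Weyl character formula only gives it as an alternating sum. We obtain the required positivity from a multiplicative structure which relates different dimensions.

\begin{theorem}\label{thm:arcs}
There is a graded integral domain $P=\bigoplus_{n\ge0}P_n$, on which $\so(25)$ acts by derivations, such that $P_n\cong H^*(\Kn)$ as $\so(25)$-modules for every $n\ge2$. Consequently, if $m_\mu(n)$ and $m_{\mu'}(n')$ are nonzero, then
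\begin{equation}\label{eq:super}
m_{\mu+\mu'}(n+n')\ \ge\ m_\mu(n)+m_{\mu'}(n')-1 .
\end{equation}
\end{theorem}

The Verbitsky components $V_{(n)}$ add up to the coordinate ring of the quadric cone $Q\subset V$. The ring $P$ enlarges it: it is the kernel of a derivation on the coordinate ring of the arc space of $Q$.

\subsection{The $\Kum_n$ case}
Now $\fg=\so(9)$, and half-integral weights occur as well. The linear function $d$ is replaced by the integer-valued piecewise linear function
\begin{equation}\label{eq:kappa}
\kappa(\mu)=\mu_0+2\mu_1+\max\{\mu_2,\ \ 3\mu_2-2,\ \ 3\mu_2+2\mu_3-3,\ \ 3\mu_2+4\mu_3-7\}.
\end{equation}

\begin{theorem}\label{thm:kum}
Let $X$ be of $\Kum_n$ type, $n\ge2$, and let $\mu$ be a dominant weight of $\so(9)$.
\begin{enumerate}
\item If $\kappa(\mu)>n$, then $V_\mu$ does not occur in $H^*(X)$.
\item If $\kappa(\mu)=n$, then $V_\mu$ occurs, with the following multiplicity:
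\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
\mu_3 & 0&\frac12&1&\frac32&2&\frac52&\ge3\\ \hline
\mu_2\le\frac32 & 1&1&1&2&&&\\
\mu_2\ge2 & 2&1&3&3&1&3&4
\end{array}
\]
\item If $\mu_0\ge n/2$, then $V_\mu$ occurs if and only if $\kappa(\mu)\le n$ and $\mu\ne(n-1)$.
\end{enumerate}
\end{theorem}

For example, $V_{(2,2,2)}$ first appears in $\Kum_{10}$, with multiplicity $2$, and $V_{(3,3,3,3)}$ first appears in $\Kum_{23}$, with multiplicity $4$. The components in (3) are those which meet $H^{\le n}(X)$. Their multiplicities are given in Proposition \ref{prop:stable}.

\subsection{The Green--Kim--Laza--Robles inequality}
Theorems \ref{thm:k3} and \ref{thm:kum} replace \eqref{eq:conj} by $d(\mu)\le n$ and $\kappa(\mu)\le n$. For every $n\ge2$, every weight allowed by the equality case of these bounds occurs, so they cannot be improved. In particular we can see when \eqref{eq:conj} is sharp.

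\begin{corollary}\label{cor:eq}
Let $X$ be of $\Kn$, $\Kum_n$, $\OG6$ or $\OG10$ type, of dimension $2n\ge4$. The components for which \eqref{eq:conj} is an equality are exactly the Verbitsky component, the component $V_{(n-\frac32,\frac12,\frac12,\frac12)}$ of $\Kum_n$, and the component $V_{(1,1,1)}$ of $\OG6$.
\end{corollary}

\begin{remark}
Two questions are left open. First, we do not prove \eqref{eq:conj} for manifolds of unknown type; see \cite{KL} for its consequences for $b_2$, and \cite{FWZ} for recent unconditional bounds on $b_2$. Second, Theorem \ref{thm:kum} does not decide the weights with $\kappa(\mu)<n$ and $\mu_0<n/2$. Gaps do exist there: by the tables of \cite{GKLR}, $V_{(1,1,1)}$ occurs in $\Kum_4$ but not in $\Kum_5$.
\end{remark}

\begin{remark}
The series \eqref{eq:F} and \eqref{eq:B} are also the light-cone partition functions of the open bosonic string and of the superstring, and the closest earlier work is in physics. Curtright--Thorn \cite{CT} wrote the multiplicities as alternating sums and found their stable patterns for large $\mu_0$; see also \cite{LMST}. The simplification in large rank is due to Curtright--Thorn--Goldstone \cite{CTG}. Propositions \ref{prop:hook} and \ref{prop:stable} are versions of these two limits with explicit ranges of validity. It is also known that $d(\mu)$ is the lowest level at which $V_\mu$ occurs in the bosonic string; see Markou--Skvortsov \cite{MS}. The bosonic spectrum at small $n$ or small $n-d(\mu)$ is computed in \cite{Pe,BFP}. For the superstring, \cite{FHT} has tables up to $n=9$, which agree with Theorem \ref{thm:kum}, and \cite{GMSZ} has computations at high level together with empirical rules. As far as we know, Theorem \ref{thm:arcs}, the complete list in Theorem \ref{thm:k3}, and the proof of the threshold \eqref{eq:kappa} for all weights are new.
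\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:series} rewrites the generating series in terms of Fock spaces. Theorems \ref{thm:arcs} and \ref{thm:k3} are proved in Section \ref{sec:k3}, and Theorem \ref{thm:kum} and Corollary \ref{cor:eq} in Section \ref{sec:kum}. The Appendix collects the classical representation theory that we use.

\section{The generating series}\label{sec:series}

Let $U$ be the graded vector space with one basis vector in each degree $m\ge1$. The variable $q$ records this degree.

\subsection{The two character formulas}
By the main theorem of \cite{GKLR}, for $n\ge2$ the character of $H^*(\Kn)$ is the coefficient of $q^n$ in
\begin{equation}\label{eq:F}
\prod_{m\ge1}\prod_{i=0}^{11}\frac1{(1-x_iq^m)(1-x_i^{-1}q^m)}\ =\ \prod_{m\ge1}(1-q^m)\cdot\ch\Sym(V\otimes U).
\end{equation}
The equality holds because $V$ has the weight $0$ in addition to the $\pm\varepsilon_i$.

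For the second series, let $W$ be the standard module of $\so(8)\subset\so(9)$. Let $S^+$ and $S^-$ be the half-spin modules whose weights $\hf(\pm1,\pm1,\pm1,\pm1)$ have an even, respectively odd, number of minus signs. Put
\begin{equation}\label{eq:B}
B^\pm=\Sym(W\otimes U)\otimes\textstyle\bigwedge(S^\pm\otimes U),\qquad Z_N=\dfrac{\ch B_N^+}{\ch(W\oplus S^+)}\quad(N\ge1).
\end{equation}
With $J_4$ the fourth Jordan totient, the same theorem states that $Z_1=1$, $Z_2=\ch W+1$, and
\begin{equation}\label{eq:kum}
\ch H^*(\Kum_n)=\sum_{N\mid n+1}J_4\Big(\frac{n+1}N\Big)Z_N\qquad(n\ge2).
\end{equation}
Since $J_4(1)=1$, induction on $N$ shows that each $Z_N$ is a virtual character of $\so(9)$. We write $Z_N=\sum_\mu z_\mu(N)\ch V_\mu$.

\subsection{A lemma on graded spaces}
Both cases use the following form of the standard $\mathfrak{sl}(2)$ argument.

\begin{lemma}\label{lem:sl2}
Let $M$ be a vector space graded by $\hf\ZZ_{\ge0}$, with finite-dimensional pieces. Let $\partial$ and $D$ be operators of degrees $1$ and $-1$ with $D\partial-\partial D=2k$ on $M_k$. Then for $k>0$ the map $\partial:M_k\to M_{k+1}$ is injective and $D:M_{k+1}\to M_k$ is surjective.
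\end{lemma}
\begin{proof}
The nonzero eigenvalues of $\partial D$ on $M_k$ are eigenvalues of $D\partial$ on $M_{k-1}$. By induction, all eigenvalues of $D\partial$ on $M_k$ are real and at least $2k$. Hence $D\partial$ is invertible on $M_k$ for $k>0$.
\end{proof}

\section{The LLV components for the $\Kn$ type}\label{sec:k3}

\subsection{Arcs on the quadric cone}
Identify $V$ with its dual by the quadratic form. Then $\Sym(V\otimes U)$ is the ring of polynomial functions of a formal arc $\alpha(z)=\sum_{m\ge1}\alpha_mz^{m-1}$ in $V$, where the coordinates of $\alpha_m$ have degree $m$. Set
\[ T(z)=(\alpha(z),\alpha(z))=\sum_{m\ge2}T_mz^{m-2},\qquad R=\Sym(V\otimes U)/(T_2,T_3,\dots). \]
Each $T_m$ is $\fg$-invariant of degree $m$, and $R$ is the coordinate ring of the arc space of the cone $Q=\{v:(v,v)=0\}$.

\begin{lemma}\label{lem:R}
The ring $R$ is an integral domain, and $(1-q)\ch R$ is the series \eqref{eq:F}.
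\end{lemma}
\begin{proof}
Musta\c{t}\u{a} \cite[Thm.~0.1, Props.~1.4 and 1.5]{Mu} proved that if a variety $Y$ is a local complete intersection with rational singularities, then its $k$-th jet scheme is reduced and irreducible of dimension $(k+1)\dim Y$. This applies to $Q$. The $k$-th jet scheme of $Q$ has coordinate ring $\CC[\alpha_1,\dots,\alpha_{k+1}]/(T_2,\dots,T_{k+2})$. So these rings are domains, and their direct limit $R$ is a domain too. By the dimension formula the $T_m$ form a regular sequence. Therefore $\ch R=\prod_{m\ge2}(1-q^m)\cdot\ch\Sym(V\otimes U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Define two $\fg$-equivariant derivations of $\Sym(V\otimes U)$ by
\[ \partial\alpha_m=m\,\alpha_{m+1},\qquad D\alpha_m=m\,\alpha_{m-1}\qquad(\alpha_0=0). \]
Equivalently, $\partial\alpha(z)=\alpha'(z)$ and $D\alpha(z)=z^2\alpha'(z)+2z\alpha(z)$. Thus $\partial T=T'$ and $DT=z^2T'+4zT$, so both derivations descend to $R$. We have
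\[ (D\partial-\partial D)\alpha_m=\big(m(m+1)-m(m-1)\big)\alpha_m=2m\,\alpha_m , \]
so $D\partial-\partial D=2k$ on $R_k$.

Let $P=\ker D\subset R$. It is a graded $\fg$-stable subring of a domain. By Lemma \ref{lem:sl2}, the map $D:R_n\to R_{n-1}$ is surjective for $n\ge2$. Hence $\ch P_n=\ch R_n-\ch R_{n-1}$, which equals $\ch H^*(\Kn)$ by Lemma \ref{lem:R}. A finite-dimensional $\fg$-module is determined by its character, so $P_n\cong H^*(\Kn)$.

Let $P_n^\mu\subset P_n$ be the space of highest weight vectors of weight $\mu$, so that $\dim P_n^\mu=m_\mu(n)$. Multiplication gives a map $P_n^\mu\otimes P_{n'}^{\mu'}\to P_{n+n'}^{\mu+\mu'}$ whose kernel contains no nonzero decomposable tensor. The decomposable tensors form a closed cone of dimension $m_\mu(n)+m_{\mu'}(n')-1$. The codimension of the kernel is therefore at least this number, which proves \eqref{eq:super}.
\end{proof}

\subsection{The first multiplicities}
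By \eqref{eq:F} and Lemma \ref{lem:contain}, only partitions $\mu$ can occur.

\begin{proposition}\label{prop:hook}
Let $\mu$ be a partition with $\ell=\ell(\mu)\le12$, and let $2\le n<d(\mu)+91-\binom{\ell+1}2$. Then $m_\mu(n)$ is the coefficient of $q^n$ in
\[ q^{d(\mu)}\,\frac{1-q}{\prod_{u\in\mu}(1-q^{h(u)})}\prod_{2\le i\le j}\frac1{1-q^{i+j}} . \]
In particular, this holds for all $\mu$ and all $2\le n\le d(\mu)+12$.
\end{proposition}
\begin{proof}
Write $s_\pi=s_\pi(q,q^2,\dots)$. By \eqref{eq:F} and \eqref{eq:cauchy}, $m_\mu(n)$ is the coefficient of $q^n$ in
\[ \prod_{m\ge1}(1-q^m)\sum_\pi[\bS_\pi V:V_\mu]\,s_\pi . \]
We replace $[\bS_\pi V:V_\mu]$ by $\sum_\delta c^\pi_{\mu,2\delta}$. The two numbers agree if $\ell(\pi)\le12$, by \eqref{eq:littlewood}. They both vanish unless $\pi\supset\mu$, by Lemma \ref{lem:contain}. Every remaining $\pi$ contains $\mu$ and has at least $13$ rows, so $s_\pi$ vanishes to order
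\[ d(\pi)\ \ge\ d(\mu)+(\ell+1)+\dots+13\ =\ d(\mu)+91-\tbinom{\ell+1}2\ >\ n . \]
Thus the replacement does not change the coefficient of $q^n$. By \eqref{eq:even}, it turns the series into
\[ \prod_{m\ge1}(1-q^m)\cdot s_\mu\prod_{1\le i\le j}\frac1{1-q^{i+j}} . \]
The factors with $i=1$ cancel the factors $1-q^m$ with $m\ge2$. Now substitute the value of $s_\mu$ from \eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k3}]
For $\mu=(0)$ the series of Proposition \ref{prop:hook} is valid for $n\le90$, and it begins
\[ 1-q+q^4+q^6+2q^8+3q^{10}+q^{11}+6q^{12}+2q^{13}+\cdots . \]
In particular $m_{(0)}(4)=1$. Hence \eqref{eq:super} gives, for every $\mu$ and every $n\ge2$,
\begin{equation}\label{eq:four}
m_\mu(n+4)\ge m_\mu(n).
\end{equation}
The trivial module occurs for $n=4,6,11,13$. By \eqref{eq:four} it occurs for all $n\ge2$ outside $\{2,3,5,7,9\}$, and for these five values the coefficient above is zero.

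Now let $\mu\ne(0)$ and put $e=n-d(\mu)$. By Proposition \ref{prop:hook}, $m_\mu(n)=0$ if $e<0$. Let $\mathcal H$ be the multiset of hook lengths of $\mu$ with one copy of $1$ removed. For $0\le e\le12$, $m_\mu(n)$ is the coefficient of $q^e$ in
\[ \prod_{h\in\mathcal H}\frac1{1-q^h}\prod_{2\le i\le j}\frac1{1-q^{i+j}} . \]
This is positive for $e=0,4,5,6,7$. By \eqref{eq:four}, $m_\mu(n)>0$ for all $e\ge4$.

For $e\in\{1,2,3\}$, the coefficient is positive exactly when $1\in\mathcal H$ or $e\in\mathcal H$. We have $1\in\mathcal H$ if and only if $\mu$ has at least two corners, that is, is not a rectangle. The hook lengths of an $a\times b$ rectangle take all the values $1,\dots,a+b-1$. So the coefficient vanishes precisely for $e=1$ and $\mu$ a rectangle, for $e=2$ and $\mu=(1)$, and for $e=3$ and $\mu\in\{(1),(2),(1,1)\}$.
\end{proof}

\section{The LLV components for the $\Kum_n$ type}\label{sec:kum}

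\subsection{Reduction to $\so(8)$}
Let $W_\lambda$ be the irreducible $\so(8)$-module of highest weight $\lambda$, and let $b^\pm_\lambda(N)$ be its multiplicity in $B_N^\pm$. The first step removes the denominator from \eqref{eq:B}.

\begin{lemma}\label{lem:dirac}
Let $\mu$ be a dominant weight of $\so(9)$ and $\lambda=\mu+\hf(1,1,1,1)$. Then $z_\mu(N)=b_\lambda^+(N)-b_\lambda^-(N)$.
\end{lemma}
\begin{proof}
The reflection $\theta\mapsto\theta'$ in the last coordinate fixes $Z_N$ and $\ch W$, and exchanges $\ch S^+$ and $\ch S^-$. Hence $\ch B_N^\pm=Z_N\ch(W\oplus S^\pm)$ for both signs, and
\[ \ch B_N^+-\ch B_N^-=Z_N\,(\ch S^+-\ch S^-). \]
The last factor is $\prod_i(x_i^{1/2}-x_i^{-1/2})$, the quotient of the Weyl denominators of $\so(9)$ and $\so(8)$. The two half-sums of positive roots differ by $\hf(1,1,1,1)$. The Weyl group of $\so(8)$ has index two in that of $\so(9)$, and the reflection represents the other coset. So the Weyl character formula gives
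\[ \ch V_\mu\cdot(\ch S^+-\ch S^-)=\ch W_\lambda-\ch W_{\lambda'} , \]
a special case of the formula of \cite{GKRS}. Since $\lambda_3>0>\lambda'_3$, the lemma follows by comparing coefficients of $\ch W_\lambda$.
\end{proof}

The weights of $S^+$ are $\pm s_0^+,\dots,\pm s_3^+$, for the orthonormal basis
\[ s_0^+=\hf(1,1,1,1),\quad s_1^+=\hf(1,1,-1,-1),\quad s_2^+=\hf(1,-1,1,-1),\quad s_3^+=\hf(1,-1,-1,1). \]
The weights of $S^-$ are the $\pm s_j^-$, where $s_j^-=(s_j^+)'$. Fix one of the two signs. A \emph{splitting} of a dominant weight $\lambda$ of $\so(8)$ is an expression $\lambda=\beta+\phi$, where $\beta\in\ZZ^4$ is dominant for $\so(8)$ and $\phi=\sum a_js_j^\pm$ with $a_j\in\ZZ$. Its \emph{degree} is
\[ d(\beta)+E(\phi),\qquad\text{where}\quad E(\phi)=\hf\sum\nolimits_j(a_j^2+|a_j|). \]

\begin{lemma}\label{lem:split}
If no splitting of $\lambda$ has degree less than $N$, then $b_\lambda^\pm(N)$ is the number of splittings of degree $N$.
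\end{lemma}
\begin{proof}
By \eqref{eq:cauchy} and Lemma \ref{lem:contain}, $\Sym(W\otimes U)$ is a sum of modules $W_\beta$ with $\beta\in\ZZ^4$. Each of them first occurs in degree $d(\beta)$, with multiplicity one. The weights of $\Psi=\bigwedge(S^\pm\otimes U)$ are the $\phi=\sum a_js_j^\pm$. Each of them first occurs in degree $\sum_j(1+\dots+|a_j|)=E(\phi)$, again with multiplicity one. By \eqref{eq:prv}, $W_\lambda$ can occur in $W_\beta\otimes\Psi_k$ only if $\lambda-\beta$ is a weight of $\Psi_k$. So $b^\pm_\lambda(N)$ is the sum of the multiplicities $[W_\beta\otimes\Psi_{E(\phi)}:W_\lambda]$ over the splittings of degree $N$.

It remains to see that each of these is $1$. Let $\gamma$ be a simple root and $t=\langle\beta,\gamma^\vee\rangle+1$. Since $\beta$ and $\beta+\phi$ are dominant, $t>\max\{0,-\langle\phi,\gamma^\vee\rangle\}$. The function $E$ is strictly convex and invariant under the Weyl group of $\so(8)$. Hence $\tau\mapsto E(\phi+\tau\gamma)$ is strictly convex and symmetric about $-\hf\langle\phi,\gamma^\vee\rangle$. It follows that $E(\phi+t\gamma)>E(\phi)$, so $\phi+t\gamma$ is not a weight of $\Psi_{E(\phi)}$. The conditions in \eqref{eq:prv} therefore hold on the whole one-dimensional $\phi$-weight space.
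\end{proof}

\subsection{The first occurrence of a weight}

\begin{proof}[Proof of Theorem \ref{thm:kum}(1)]
Let $\lambda=\mu+s_0^+$. Take $k\in\ZZ^4$ with $0\le k_i\le i+1$ and $\sum k_i$ even, and put $c_j=c_j^\pm=(k,s_j^\pm)\in\ZZ$. For any splitting of $\lambda$ we have
\begin{equation}\label{eq:two}
d(\beta)\ge(k,\beta),\qquad \hf(a_j^2+|a_j|)\ge c_ja_j-\tbinom{|c_j|}2 .
\end{equation}
The first is an equality if and only if $\beta_3\ge0$, and $\beta_i=0$ whenever $k_i<i+1$. The second is an equality if and only if $a_j\in\{c_j,\ c_j-\sgn c_j\}$. Indeed, we may assume $c_j\ge0$; then the difference of the two sides is $\hf(a_j-c_j)(a_j-c_j+1)$ for $a_j\ge0$, and is positive for $a_j<0$.

Adding the inequalities \eqref{eq:two}, we see that every splitting has degree at least
\[ N^\pm(k)=(k,\mu)+c_0^+-\sum\nolimits_j\tbinom{|c_j^\pm|}2 . \]
We use four values of $k$.
\[
\renewcommand{\arraystretch}{1.2}
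\begin{array}{c|c|cc|cc}
 &k&c^+&c^-&N^+(k)-(k,\mu)&N^-(k)-(k,\mu)\\ \hline
\mathrm{I}&(1,2,1,0)&(2,1,0,-1)&(2,1,0,-1)&1&1\\
\mathrm{II}&(1,2,3,0)&(3,0,1,-2)&(3,0,1,-2)&-1&-1\\
\mathrm{III}&(1,2,3,2)&(4,-1,0,-1)&(2,1,2,-3)&-2&-1\\
\mathrm{IV}&(1,2,3,4)&(5,-2,-1,0)&(1,2,3,-4)&-6&-5
\end{array}
\]
The largest of the four numbers $N^+(k)$ is $\kappa(\mu)+1$, and in each row $N^-(k)\ge N^+(k)$. Lemmas \ref{lem:dirac} and \ref{lem:split} give
\begin{equation}\label{eq:vanish}
z_\mu(N)=0\qquad\text{for }N\le\kappa(\mu).
\end{equation}
Together with \eqref{eq:kum}, this proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kum}(2)]
Let $n=\kappa(\mu)$. By \eqref{eq:kum} and \eqref{eq:vanish}, $m_\mu(X)=z_\mu(n+1)$. By the two lemmas, this is the number of splittings of degree $n+1$ for the sign $+$, minus the number for the sign $-$.

Choose a row of the table with $N^+(k)=n+1$. The splittings to be counted are those for which \eqref{eq:two} consists of equalities. In rows III and IV there are none for the sign $-$, because $N^-(k)=n+2$. Write $\eta=\phi-s_0^+$, so that $\beta=\mu-\eta$. In each row the condition on the $a_j$ leaves eight values of $\eta$ for the sign $+$. In rows I and II, the values for the sign $-$ are obtained from these by $\eta_3\mapsto-1-\eta_3$. We must count the values for which $\mu-\eta$ lies in $\ZZ^4$, is dominant, and gives equality in the first inequality of \eqref{eq:two}.

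\smallskip
\emph{Case I: $\mu_3\le\hf$ and $\mu_2\le1$.} Row I applies, and we need $(\eta_2,\eta_3)=(\mu_2,\mu_3)$. The values with $\eta_3\ge0$ are
\[ +:\ (0,0,0,0),\ (1,1,0,0),\ (0,1,1,0),\ \hf(1,1,1,1);\qquad -:\ (0,1,0,0). \]
For $(\mu_2,\mu_3)=(0,0)$ the count is $1-0$ if $\mu_1=0$, and $2-1$ otherwise. For $(\mu_2,\mu_3)=(1,0)$ or $(\hf,\hf)$ it is $1-0$.

\smallskip
\emph{Case II: $\mu_3\le\hf$ and $\mu_2\ge\frac32$.} Row II applies, and we need $\eta_3=\mu_3$. The values with $\eta_3\ge0$ are
\[ +:\ (0,1,1,0),\ (1,1,2,0),\ (0,2,2,0),\ \hf(1,3,3,1);\qquad -:\ (0,1,2,0). \]
If $\mu_3=0$, then $\mu_2\ge2$ and the count is $3-1$. If $\mu_3=\hf$, it is $1-0$.

\smallskip
\emph{Case III: $1\le\mu_3\le2$.} Row III applies, and we need $\eta_3=\mu_3$. The values with $\eta_3\ge1$ are
\[ (1,1,1,1),\ (0,1,2,1),\ (1,2,2,1);\quad \hf(3,3,3,3),\ \hf(1,1,3,3),\ \hf(1,3,5,3);\quad(1,1,2,2). \]
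All satisfy $\eta_0\le\eta_1\le\eta_2$, so dominance amounts to $\eta_2\le\mu_2$. For $\mu_3=1$ the count is $1$ if $\mu_2=1$, and $3$ otherwise. For $\mu_3=\frac32$ it is $2$ if $\mu_2=\frac32$, and $3$ otherwise. For $\mu_3=2$ it is $1$.

\smallskip
\emph{Case IV: $\mu_3\ge\frac52$.} Row IV applies. The eight values are
\begin{gather*}
(1,1,2,2),\ (1,1,3,3),\ (1,2,2,3),\ (0,1,2,3);\\
\hf(3,3,5,5),\ \hf(1,1,5,5),\ \hf(1,3,3,5),\ \hf(1,3,5,7).
\end{gather*}
All are nondecreasing, so the only condition is $\mu_3-\eta_3\in\ZZ_{\ge0}$. The count is $3$ for $\mu_3=\frac52$ and $4$ for $\mu_3\ge3$.
\end{proof}

\subsection{The components in degree at most $n$}
Let $\bar V$ and $\Sigma$ be the standard and spin modules of the reduced LLV algebra $\bar\fg=\so(7)$. Write $\bar V_{\bar\mu}$ for the irreducible $\bar\fg$-module of highest weight $\bar\mu=(\mu_1,\mu_2,\mu_3)$. Consider the $\bar\fg$-module, graded by the powers of a variable $t$,
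\[ M=\Sym\Big(\bigoplus_{m\ge2}(\bar V\oplus\CC)\,t^m\Big)\otimes\bigwedge\Big(\bigoplus_{m\ge1}\Sigma\,t^{m+1/2}\Big). \]

\begin{proposition}\label{prop:stable}
If $\mu_0\ge n/2$, then $m_\mu(\Kum_n)$ is the multiplicity of $\bar V_{\bar\mu}$ in $M_{n-\mu_0}$.
\end{proposition}
\begin{proof}
A proper divisor $N$ of $n+1$ satisfies $N-1<n/2\le\mu_0\le\kappa(\mu)$. So $m_\mu(\Kum_n)=z_\mu(n+1)$ by \eqref{eq:kum} and \eqref{eq:vanish}.

Put $x_0=t$. Write the weights of $S^+$ as $(-\hf,w)$ and $(\hf,-w)$, where $w$ runs over four vectors. The $\pm w$ are the weights of $\Sigma$. Then $t\ch(W\oplus S^+)=\prod_w(1+e^wt^{1/2})$, and
\[ \sum_Nq^Nt^N\ch B_N^+=\prod_{m\ge1}\frac{\prod_w(1+e^wt^{m-1/2}q^m)(1+e^{-w}t^{m+1/2}q^m)}{(1-t^{m-1}q^m)(1-t^{m+1}q^m)\prod_{i=1}^3(1-x_it^mq^m)(1-x_i^{-1}t^mq^m)} . \]
Write the right-hand side as $G(q,t)/(1-q)$. In every monomial of $G$ the exponent of $q$ is at most twice that of $t$. Hence $t^N\ch B_N^+$ agrees with $G(1,t)$ in $t$-degrees at most $N/2$. Taking $N=n+1$ and dividing by $\prod_w(1+e^wt^{1/2})$, we find that
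\[ t^nZ_{n+1}\quad\text{and}\quad\ch\Sym(\bar Vt)\cdot\ch M \]
agree in $t$-degrees at most $n/2$.

On the other hand, sorting the terms of the Weyl character formula by the power of $t$ gives
\[ t^n\ch V_\nu=\ch\Sym(\bar Vt)\cdot\big(t^{n-\nu_0}\ch\bar V_{\bar\nu}+O(t^{n-\nu_1+1})\big). \]
If $z_\nu(n+1)\ne0$, then $3\nu_1\le\kappa(\nu)\le n$, so the error term has degree greater than $n/2$. Thus $\sum_\nu z_\nu(n+1)\,t^{n-\nu_0}\ch\bar V_{\bar\nu}$ agrees with $\ch M$ in degrees at most $n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kum}(3)]
If $\bar\mu=0$, the claim follows from Proposition \ref{prop:stable}: we have $M_0=\CC$ and $M_1=0$, and $M$ has an invariant generator in each integral degree $m\ge2$.

Suppose $\bar\mu\ne0$. The number $k_0=\kappa(\mu)-\mu_0$ is positive and depends only on $\bar\mu$. Apply part (2) and Proposition \ref{prop:stable} to a weight with the same $\bar\mu$ and a large first coordinate. This shows that $\bar V_{\bar\mu}$ occurs in $M_{k_0}$.

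The generators of $M$ form strings $y_p,y_{p+1},\dots$, indexed by degree, with $p=2$ or $p=\frac32$. Define even $\bar\fg$-equivariant derivations by $\partial y_k=y_{k+1}$ and $Dy_k=(k-p)(k+p-1)y_{k-1}$. They satisfy $D\partial-\partial D=2k$ on $M_k$. By Lemma \ref{lem:sl2}, $\bar V_{\bar\mu}$ occurs in $M_{k_0+e}$ for all integers $e\ge0$. If $\kappa(\mu)\le n$, take $e=n-\kappa(\mu)$. Then $k_0+e=n-\mu_0$, so $V_\mu$ occurs by Proposition \ref{prop:stable}. The converse is part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eq}]
Suppose that $V_\mu$ occurs and $\sum|\mu_i|=n$. For $\Kn$, the bound $d(\mu)\le n$ forces $\mu=(n)$. For $\Kum_n$, the first inequality contained in $\kappa(\mu)\le n$ forces $\mu_1=\mu_2=\mu_3$. The third then reads $4\mu_3\le3$, so $\mu_3\in\{0,\hf\}$. Both resulting weights have $\kappa(\mu)=n$, so both occur. For the remaining types, use the decompositions $H^*(\OG6)=V_{(3)}\oplus V_{(1,1,1)}\oplus V^{\oplus135}\oplus\CC^{\oplus240}$ and $H^*(\OG10)=V_{(5)}\oplus V_{(2,2)}$ of \cite{GKLR}.
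\end{proof}

\appendix
\section{Facts from representation theory}

Let $L$ be a nondegenerate complex quadratic space; in the text, $L=V$ or $L=W$. Let $\bS_\pi$ be the Schur functor of a partition $\pi$, and $c^\pi_{\mu,\nu}$ the Littlewood--Richardson coefficients.

\subsection{Symmetric functions}
The Cauchy formula and the principal specialization \cite[I.4 and I.3, Ex.~2]{Mac} give
\begin{equation}\label{eq:cauchy}
\ch\Sym(L\otimes U)=\sum_\pi s_\pi(q,q^2,\dots)\ch\bS_\pi L,\qquad s_\pi(q,q^2,\dots)=\frac{q^{d(\pi)}}{\prod_{u\in\pi}(1-q^{h(u)})} .
\end{equation}
Summing over the partitions $2\delta$ with even rows, one has \cite[I.5, Ex.~5]{Mac}
\begin{equation}\label{eq:even}
\sum_\delta s_{2\delta}(t_1,t_2,\dots)=\prod_{i\le j}\frac1{1-t_it_j} .
\end{equation}

\subsection{Restriction to the orthogonal algebra}
Write $L_\beta$ for the irreducible $\so(L)$-module of highest weight $\beta$. Littlewood's rule \cite[Thm.~1.1]{HTW} states that for $\dim L$ odd and $2\ell(\pi)<\dim L$,
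\begin{equation}\label{eq:littlewood}
[\bS_\pi L:L_\mu]=\sum\nolimits_\delta c^\pi_{\mu,2\delta}.
\end{equation}
Outside this range we need only the following.

\begin{lemma}\label{lem:contain}
If $L_\beta$ occurs in $\bS_\pi L$, then $\beta$ has integer coordinates, and the partition $\beta^+=(|\beta_0|,|\beta_1|,\dots)$ is contained in $\pi$. If $\pi=\beta^+$, then $L_\beta$ occurs exactly once.
\end{lemma}
\begin{proof}
Let $A$ be a vector space of large dimension. By \cite{KV}, the harmonic polynomials in $\Sym(L\otimes A)$ form the $\mathrm O(L)\times\mathrm{GL}(A)$-module $\bigoplus_\nu L_{[\nu]}\otimes\bS_\nu A$. Here $\nu$ runs over the partitions whose first two columns have total length at most $\dim L$, and $L_{[\nu]}$ is the corresponding irreducible $\mathrm O(L)$-module. The harmonics generate $\Sym(L\otimes A)$ over $\Sym(\Sym^2A)$. Comparing with the Cauchy formula, we see that $L_{[\nu]}$ occurs in $\bS_\pi L$ only if $\nu\subset\pi$, and exactly once if $\nu=\pi$. Finally, $L_\beta$ occurs once in $L_{[\beta^+]}$, and any other $\nu$ with $L_\beta\subset L_{[\nu]}$ is obtained by lengthening the first column of $\beta^+$ \cite[Thm.~19.22]{FH}.
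\end{proof}

\subsection{Tensor products}
Let $\Psi$ be a finite-dimensional $\so(L)$-module with weight spaces $\Psi(\theta)$, and let $e_\gamma$ be the root vector of a simple root $\gamma$. By \cite[Thm.~2.1]{PRV}, for dominant weights $\beta$ and $\lambda$,
\begin{equation}\label{eq:prv}
[L_\beta\otimes\Psi:L_\lambda]=\dim\big\{v\in\Psi(\lambda-\beta):\ e_\gamma^{\langle\beta,\gamma^\vee\rangle+1}v=0\ \text{ for all simple roots }\gamma\big\}.
\end{equation}

\begin{thebibliography}{GKLR22}

\bibitem[BFP25]{BFP} B.~Bucciotti, F.~Figueroa, and G.~L. Pimentel, \emph{Unraveling the spectrum of the open string}, arXiv:2511.07524.

\bibitem[CT86]{CT} T.~L. Curtright and C.~B. Thorn, \emph{Symmetry patterns in the mass spectra of dual string models}, Nuclear Phys. B \textbf{274} (1986), 520--558.

\bibitem[CTG86]{CTG} T.~L. Curtright, C.~B. Thorn, and J.~Goldstone, \emph{Spin content of the bosonic string}, Phys. Lett. B \textbf{175} (1986), 47--52.

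\bibitem[FH91]{FH} W.~Fulton and J.~Harris, \emph{Representation theory}, Graduate Texts in Mathematics, vol.~129, Springer, 1991.

\bibitem[FHT10]{FHT} D.~Forcella, A.~Hanany, and J.~Troost, \emph{The covariant perturbative string spectrum}, arXiv:1007.2622.

\bibitem[FWZ26]{FWZ} J.~Fu, S.~Wang, and Z.~Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem[GKLR22]{GKLR} M.~Green, Y.-J. Kim, R.~Laza, and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology (the known cases and the general conjectural behavior)}, Math. Ann. \textbf{382} (2022), 1517--1590; arXiv:1906.03432.

\bibitem[GKRS98]{GKRS} B.~Gross, B.~Kostant, P.~Ramond, and S.~Sternberg, \emph{The Weyl character formula, the half-spin representations, and equal rank subgroups}, Proc. Natl. Acad. Sci. USA \textbf{95} (1998), 8441--8442.

\bibitem[GMSZ26]{GMSZ} A.~Georgoudis, J.~A. Minahan, G.~Str\"om, and A.~Zoumis, \emph{The growth of $SO(9)$ super-representations in Type II string theory}, arXiv:2609.04107.

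\bibitem[GS93]{GS} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem[HTW05]{HTW} R.~Howe, E.-C. Tan, and J.~F. Willenbring, \emph{Stable branching rules for classical symmetric pairs}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1601--1626.

\bibitem[KL19]{KL} Y.-J. Kim and R.~Laza, \emph{A conjectural bound on the second Betti number for hyper-K\"ahler manifolds}, arXiv:1909.06924.

\bibitem[KV78]{KV} M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem[LL97]{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem[LMST12]{LMST} D.~L\"ust, N.~Mekareeya, O.~Schlotterer, and A.~Thomson, \emph{Refined partition functions for open superstrings with 4, 8 and 16 supercharges}, arXiv:1211.1018.

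\bibitem[Mac95]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MS23]{MS} C.~Markou and E.~Skvortsov, \emph{An excursion into the string spectrum}, arXiv:2309.15988.

\bibitem[Mus01]{Mu} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[Pes25]{Pe} I.~Pesando, \emph{The bosonic string spectrum and the explicit states up to level 10 from the lightcone and the chaotic behavior of certain string amplitudes}, Eur. Phys. J. C \textbf{85} (2025).

\bibitem[PRV67]{PRV} K.~R. Parthasarathy, R.~Ranga Rao, and V.~S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[Ver96]{Ver} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

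\bibitem[Zha13]{Zh} L.~Zhang, \emph{Character formulas on cohomology of deformations of Hilbert schemes of K3 surfaces}, arXiv:1301.6129.

\end{thebibliography}
\end{document}
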